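\documentclass[reprint,amsmath,amssymb,aps,prb,floatfix]{revtex4-2}

\begin{document}

\title{Strictly localized states and the band-center pseudogap in the octagonal Ammann-Beenker quasicrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The vertex tight-binding model on the Ammann-Beenker lattice has a macroscopic number of strictly localized states at zero energy. We extend their count to an energy window around the band center. An exact decimation splits the hopping matrix into independent blocks on closed fractal loops, and each block is solved by a product of permutations. We prove that the fraction of states in $[-E,E]$ equals $3/2-\sqrt2$ plus a remainder which, up to logarithmic factors, lies between $E^{\beta}$ and $E^{\alpha}$. The exponents are $\alpha=2\ln(1+\sqrt2)/\ln(2+\sqrt3)\simeq1.338$ and $\beta=2\ln(1+\sqrt2)/\ln3\simeq1.605$. Thus no gap separates the localized states from the rest of the spectrum, but the average density of states next to them vanishes as a power of the energy. We also prove that almost every Ammann-Beenker lattice has no forbidden sites: each vertex lies in the support of a strictly localized state.
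\end{abstract}

\maketitle

\section{Introduction}

The low-temperature behavior of an electron system is set by the states close to the Fermi energy. In a crystal their number can be read from the band dispersion. Quasicrystals, which are now realized in optical lattices \cite{vie19} as well as in alloys, offer no such shortcut. Scaling exponents of the spectrum are known for the Fibonacci chain \cite{koh87}. For the standard two-dimensional tilings, analytical knowledge is mostly limited to special eigenstates \cite{kka14,mjk17}. Their densities of states have been studied by renormalization schemes \cite{sbe90,zmo94} and by diagonalization, which shows many sharp dips \cite{jag23}.

The best understood eigenstates are the strictly localized states (LS), which vanish outside a finite set of sites. They were found at zero energy on the Penrose lattice \cite{koh86,ara88}, and states of this kind are responsible for the jumps of the integrated density of states \cite{kls03}. On the Penrose lattice they avoid a finite fraction of the vertices, the forbidden sites, and numerical spectra show a gap on both sides of the zero-energy peak \cite{kts17,mok20}.

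For the Ammann-Beenker lattice (ABL), Koga \cite{kog20} extrapolated from finite clusters to the LS fraction $f=3/2-\sqrt2\simeq0.08579$. Oktel \cite{okt21} constructed twenty LS types and obtained the lower bound $30796-21776\sqrt2\simeq0.08547$. Koga also expected every site to carry an LS, while Oktel's types leave regions of perpendicular space where this is undecided. Neither count says how many states lie close to zero energy, or whether there is a gap. The general argument for integer matrices \cite{luc94} only bounds the fraction of nonzero eigenvalues in $[-E,E]$ by a multiple of $1/|\ln E|$.

This paper answers two questions about the band center. The first concerns the fraction $F(E)$ of all states with energy in $[-E,E]$. We prove that there are constants $C_1,C_2>0$ such that, for $0<E\le1/2$,
\begin{equation}
\label{eq:Main}
C_1\frac{E^{\beta}}{|\ln E|^{2\beta}}\le F(E)-f\le C_2E^{\alpha}|\ln E|,
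\end{equation}
where
\begin{equation}
\alpha=\frac{2\ln(1+\sqrt2)}{\ln(2+\sqrt3)},\qquad
\beta=\frac{2\ln(1+\sqrt2)}{\ln3}.
\end{equation}
The leading term is Koga's value, which is derived along the way. Our main result is the remainder. Its lower bound excludes a gap, and its upper bound establishes a pseudogap, since $\alpha>4/3$. The second question is whether there are forbidden sites. We prove that for almost every ABL there are none.

Section \ref{sec:ABL} defines the model and organizes the sites into loops. Section \ref{sec:Method} presents the decimation which decouples the loops. We construct all LS and determine their support in Section \ref{sec:LS}, and prove Eq.~(\ref{eq:Main}) in Section \ref{sec:DOS}. Consequences and the remaining open point are discussed in Section \ref{sec:Conclusion}.

\section{Ammann-Beenker lattice, inflation and the vertex model}
\label{sec:ABL}

Let $\hat e_j$ be the unit vector at angle $j\pi/4$, and let $\lambda=1+\sqrt2$. The point $\sum_{j=0}^3k_j\hat e_j$, with integer $k_j$, has the perpendicular space image $\vec\gamma+\sum_j(-1)^jk_j\hat e_j$. It belongs to the ABL if this image lies in the centered regular octagon $V$ with sides $\hat e_j$. Sites which differ by some $\hat e_j$ are joined by an edge. The offset $\vec\gamma$ is always nonsingular, so that no image lies on the boundary of $V$. The images of the sites with a given finite environment fill a finite union of polygons, whose relative area is the frequency of that environment \cite{bee82,bgr13}.

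The Hamiltonian is ${\cal H}=-A$, where $A$ is the adjacency matrix. The sign does not affect $F$, so we work with $A$ and with real wavefunctions. Let $A_R$ be the restriction of $A$ to a disc of radius $R$. The moments of its normalized eigenvalue distribution count closed walks, and their limits are fixed by the frequencies. The distribution therefore converges weakly to a measure $\nu$ which does not depend on $\vec\gamma$. We define $F(E)=\nu([-E,E])$.

The only other input is the standard inflation symmetry \cite{bee82,soc89,bgr13}. The sites with images in $\lambda^{-k}V$ form a set $\Lambda_k$ of frequency $\lambda^{-2k}$. It is the vertex set of an Ammann-Beenker tiling ${\cal T}_k$ with edge length $\lambda^k$. The edges carry arrows. In a rhombus they point from the obtuse to the acute corners. In a square they point from a \emph{bottom} corner to two \emph{side} corners, and from these to the \emph{top} corner. The fine tiling ${\cal T}_k$ arises from the coarse tiling ${\cal T}_{k+1}$ by the rule in Table \ref{tb:Rule}. We say that the added sites, $\Lambda_k\setminus\Lambda_{k+1}$, have \emph{level} $k$. They are of three kinds, $a$, $b$ and $c$. We call the $b$ and $c$ sites \emph{links}.

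\begin{table*}
\caption{Subdivision of ${\cal T}_{k+1}$ into ${\cal T}_k$, in units of $\lambda^k$. Each coarse edge receives one $a$ site, at unit distance from its head. That site has a third outgoing arrow in the tile across the edge. The rule for the rhombus applies at both acute corners.}
\label{tb:Rule}
\begin{tabular}{|l|c|c|c|}
\hline
Coarse tile & Kind & Position & Outgoing arrows end at\\ \hline\hline
Rhombus with an acute corner at $0$ & $a$ & $\hat e_0$ or $\hat e_1$ & $0,\ \ \hat e_0+\hat e_1$\\
and obtuse corners at $\lambda\hat e_0$, $\lambda\hat e_1$ & $b$ & $\hat e_0+\hat e_1$ & $\lambda\hat e_0,\ \ \lambda\hat e_1$\\ \hline
Square with top corner at $0$, & $a$ & $\hat e_{\pm1}$ & $0,\ \ \hat e_0+\hat e_{\pm1}$\\
side corners at $\lambda\hat e_{\pm1}$ & $a$ & $\hat e_0$ & $0,\ \ \hat e_0+\hat e_1,\ \ \hat e_0+\hat e_{-1}$\\
and bottom corner at $(\lambda+1)\hat e_0$ & $a$ & $\lambda\hat e_0\pm\hat e_2$ & $\lambda\hat e_{\pm1},\ \ \lambda\hat e_0$\\
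 & $b$ & $\hat e_0+\hat e_{\pm1}$ & $\lambda\hat e_{\pm1},\ \ \lambda\hat e_0$\\
 & $c$ & $\lambda\hat e_0$ & $(\lambda+1)\hat e_0$\\ \hline
\end{tabular}
\end{table*}

Three properties of the sites of level $k$ can be read from the table.

(i) The $a$ sites are the bottom corners of the fine squares, one for each square. The side corners of this square are links, and we call its top corner the \emph{parent} $p(a)$. The third neighbor of $a$ lies in $\Lambda_{k+1}$ and is called its \emph{hub} $h(a)$. If $a$ lies on a coarse edge, that edge is $p(a)\to h(a)$. For the $a$ site inside a coarse square, $p(a)$ is the $c$ site and $h(a)$ is the top corner of that square.

(ii) Each link $x$ has two neighboring $a$ sites of its own level, denoted $x_-$ and $x_+$. For a $b$ site they have a common hub $h(b)$. A $c$ site is also adjacent to the bottom corner of its coarse square. This corner is an $a$ site of level $k+1$, denoted $c^\uparrow$.

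(iii) Sites of kind $a$, $b$ and $c$ have three, two and one outgoing arrows in ${\cal T}_k$, and sites of $\Lambda_{k+1}$ have none. An $a$ site has no incoming arrow. The incoming arrows span an angle $\pi/4$ at a $b$ site and $\pi$ at a $c$ site, and the outermost ones come from $x_\pm$.

For $v\in\Lambda_{k+1}$, the sites of level $k$ with hub $v$ form the \emph{fan} of $v$. Two consecutive incoming coarse arrows at $v$ enclose an acute corner of a rhombus or the top corner of a square. The fan therefore has an $a$ site at every multiple of $\pi/4$ within the angle spanned by the incoming arrows, with $b$ sites in between. Now apply (iii) at level $k+1$. The fan of an $a$ site is empty, that of a $b$ site is a chain $aba$, and that of a $c$ site is a chain $ababababa$. We denote the middle site of the last chain by $c^\downarrow$. If $v\in\Lambda_{k+2}$, its fan is a closed \emph{ring} $(ab)^8$.

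Joining every link $x$ to $x_\pm$ arranges the sites of level $k$ into disjoint curves. Each $c$ site connects an end of the fan of one side corner of its coarse square to an end of the fan of the other. Hence a curve of level $k$ is either a ring, or comes from a unique curve of level $k+1$ by the substitution
\begin{equation}
\label{eq:Sub}
a\to c,\qquad b\to aba,\qquad c\to ababababa.
\end{equation}
These curves are contours of the arrow height field used in Refs.~\cite{kka14,mjk17}. Closely related stars, ladders and fractal loops, with one-dimensional inflation rules, were introduced for dimers and Hamiltonian cycles in Refs.~\cite{llo22,sin24}.

A \emph{loop of generation} $m\ge1$ is the union of a ring of level $m-1$ and its images under Eq.~(\ref{eq:Sub}) at the levels $m-2,\dots,0$. There is one such loop around each site of $\Lambda_{m+1}$, so its frequency is $\lambda^{-2m-2}$. Its diameter is $O(\lambda^m)$. A closed curve has as many $a$ sites as links, so the substitution maps the link numbers $(n_b,n_c)$ to $(n_b+4n_c,n_b+n_c)$. After $j$ steps from a ring,
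\begin{equation}
\label{eq:Count}
n_b=4[3^j+(-1)^j],\qquad n_c=2[3^j-(-1)^j].
\end{equation}
The sites of level $0$ which belong to loops thus have the frequency
\begin{equation}
\sum_{j\ge0}[12\cdot3^j+4(-1)^j]\lambda^{-2j-4}=1-\lambda^{-2},
\end{equation}
which is the frequency of all sites of level $0$. The images of any remaining sites of level $0$ lie in a set of zero area, and a curve of higher level outside the loops would produce such sites.

An $a$ site is the parent of at most three $a$ sites, all one level lower. The sites whose first $j$ successive parents are all of kind $a$ therefore have a frequency of order $3^j\lambda^{-2j}$ at most, which tends to zero. As there are only countably many sites, almost every $\vec\gamma$ is \emph{generic} in the following sense: every site has a finite level and belongs to a loop, and the successive parents of every $a$ site eventually reach a link. We fix a generic $\vec\gamma$. This is no restriction for the calculation of $\nu$.

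\section{Decimation method}
\label{sec:Method}

We first give parents to most $b$ sites as well. Let $p(b)=h(b)$, with a weight $\kappa_b=1/2$ if $b$ lies in a ring, and $\kappa_b=1$ if $b$ is the first or last link of an open fan. The two inner links of a chain $ababababa$, and all $c$ sites, have no parent and $\kappa=0$. Every $a$ site has $\kappa=1$. For a wavefunction $\psi$ of finite support we define $\xi=U\psi$ by
\begin{equation}
\label{eq:U}
\xi(x)=\psi(x)+\kappa_x\psi(p(x)).
\end{equation}
A parent has a higher level than its child, except for the one $a$ site whose parent is the $c$ site of the same coarse square. A site of level $k$ thus has finitely many descendants, all within a distance $O(\lambda^k)$. Hence $U$ is invertible on functions of finite support.

Let $Q_k$ be the sum of $\psi(x)\psi(y)$ over the edges of ${\cal T}_k$. Consider
\begin{equation}
S_k=\sum_a\xi(a)\,[\psi(h(a))+\psi(l_a)+\psi(l'_a)],
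\end{equation}
where $a$ has level $k$ and $l_a,l_a'$ are its two links. We evaluate this sum in two ways.

First insert $\xi(a)=\psi(a)+\psi(p(a))$. The terms with $\psi(a)$ give each edge leaving an $a$ site. The products of $\psi(p(a))$ with the links give each edge leaving a $b$ site once, and each edge $c\to c^\uparrow$ twice. By (i), the products $\psi(p(a))\psi(h(a))$ give $Q_{k+1}$, together with a term $\psi(c)\psi(p(c^\uparrow))$ for each $c$. Therefore
\begin{equation}
\label{eq:S1}
S_k=Q_k+Q_{k+1}+\sum_{c\ \text{of level }k}\xi(c)\xi(c^\uparrow).
\end{equation}

Next collect the terms of $S_k$ by links and hubs. The weights were chosen so that the sum of $\xi(a)$ over a fan equals the sum of $\kappa_b[\xi(b_-)+\xi(b_+)]$ over its links, apart from the term $\xi(c^\downarrow)$ in the fan of a $c$ site. This gives
\begin{align}
\label{eq:S2}
S_k={}&\sum_{\text{links }x\ \text{of level }k}\xi(x)[\xi(x_-)+\xi(x_+)]\nonumber\\
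&+\sum_{c\ \text{of level }k+1}\xi(c)\xi(c^\downarrow).
\end{align}

Since $Q_k=0$ for large $k$, we have $Q_0=\sum_k(-1)^k(Q_k+Q_{k+1})$. Write $\phi$ and $\chi$ for the restrictions of $\xi$ to the $a$ sites and to the links. Equations (\ref{eq:S1}) and (\ref{eq:S2}) give $Q_0=\langle\chi,D\phi\rangle$, where for links of level $k$
\begin{align}
\label{eq:D}
(-1)^k(D\phi)(b)&=\phi(b_-)+\phi(b_+),\\
(-1)^k(D\phi)(c)&=\phi(c_-)+\phi(c_+)-\phi(c^\uparrow)-\phi(c^\downarrow).\nonumber
\end{align}
The last term is absent for $k=0$. As $\langle\psi,A\psi\rangle=2Q_0$, we obtain the exact factorization
\begin{equation}
\label{eq:Fact}
A=U^TMU,\qquad M=\begin{bmatrix}0&D^T\\D&0\end{bmatrix}.
\end{equation}
All the sites in one row of Eq.~(\ref{eq:D}) belong to the same loop. Thus $D$ is a direct sum of finite square matrices, one for each loop.

The transformation $U$ is not unitary, so we need to know how it changes norms. Let $\tilde x=U^{-1}\delta_x$. Then $\tilde x=\delta_x-\sum_y\kappa_y\tilde y$, where $y$ runs over the children of $x$, and the terms have disjoint supports. By (iii) and the list of fans, a site of level $k\ge1$ has three children of weight one at level $k-1$. They are the $a$ sites on its $3$, $2$ or $1$ outgoing edges, and $0$, $1$ or $2$ links of its fan. It also has a ring of eight children of weight $1/2$ at each level $j\le k-2$. A $c$ site has one further child at its own level, and no child is of kind $c$. Hence $\|\tilde x\|^2$ equals $w_k$ for $a$ and $b$ sites and $2w_k$ for $c$ sites, where
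\begin{equation}
w_0=1,\qquad w_k=1+3w_{k-1}+2\sum_{j\le k-2}w_j.
\end{equation}
Taking differences gives $w_{k+1}=4w_k-w_{k-1}$, so $w_k$ grows as $\rho^k$ with $\rho=2+\sqrt3$. A site lies in the support of at most two vectors $\tilde x$ of a given level. For any $\xi_k$ supported on level $k$, it follows that
\begin{equation}
\label{eq:Tree}
\|U^{-1}\xi_k\|\le2\sqrt{w_k}\,\|\xi_k\|\le C\rho^{k/2}\|\xi_k\|.
\end{equation}
Here and below, $C$ denotes absolute constants. Finally, the sum of $\kappa^2$ over the children of level $0$ of any site is at most $3$. For $\xi_0$ supported on level $0$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq:Zero}
\|U^T\xi_0\|\le(1+\sqrt3)\|\xi_0\|.
\end{equation}

\section{Generations and support of localized states}
\label{sec:LS}

Consider a loop of generation $m$. We assign to its sites a cyclic coordinate $t$ modulo $8$, which we call time. On the ring, the $b$ sites have integer times and the $a$ sites half-integer times. Put $s_{m-1}=1/2$ and $s_k=s_{k+1}/5$. At level $k$, a $c$ site receives the time of $c^\uparrow$. The sites of the fan of a link $x$ are placed in their order along the curve, with spacing $s_k$, symmetrically about the time of $x$. A fan extends at most $4s_k$ to each side. By induction the order along each curve is respected, and consecutive sites of level $k$ are at least $s_k$ apart. We let $x_-$ precede $x$ and $x_+$ follow it.

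The resulting pattern is invariant under $t\to t+1$ and $t\to1-t$, and only $b$ sites have integer times. The sites $c$, $c^\uparrow$ and $c^\downarrow$ are simultaneous. In particular, a $c$ site never shares its time with a link of an adjacent level.

We also give each $a$ site a sign $\epsilon$, again starting from the ring and moving down. The signs alternate along the ring and along every fan, and $\epsilon(c_\pm)=\epsilon(c^\uparrow)$. These rules are consistent. The two ends of the fan of a link $x$ inherit the signs of $x_-$ and $x_+$. For a $b$ site these signs are opposite and the fan has two $a$ sites. For a $c$ site they are equal and the fan has five, which also gives $\epsilon(c^\downarrow)=\epsilon(c_\pm)$.

Call an $a$ site \emph{current} between the times of its two links. Let $J_k(t)$ be the value of $\epsilon\phi$ at the current site of level $k$, and set $J_{-1}=0$. For a link $x$ of level $k$, write $(D\phi)(x)=\sigma_xg(x)$ with $\sigma_x=(-1)^k\epsilon(x_+)$. Equation (\ref{eq:D}) then states how $J_k$ changes at the link:
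\begin{align}
\label{eq:J}
b:&\quad J_k\to J_k+g(b),\nonumber\\
c:&\quad J_k\to J_{k+1}+J_{k-1}-J_k+g(c).
\end{align}
This rule is simplest in terms of the differences $d_k=J_k-J_{k-1}$, for $0\le k<m$. A $c$ site of level $k$ exchanges $d_k$ and $d_{k+1}$, and a $b$ site exchanges nothing. After that, $g(x)$ is added to $d_k$ and, if $k+1<m$, subtracted from $d_{k+1}$. Simultaneous links commute. We may thus picture $m$ \emph{strands} running along the loop, with the strand in position $k$ carrying the value $d_k$. Neighboring strands cross at the $c$ sites.

Let $P$ be the product of the exchanges during $0<t<1$. The symmetry $t\to1-t$ shows that $P$ equals the same product in reverse order, which is $P^{-1}$. The permutation for the whole loop is therefore $P^8=1$, and every strand closes on itself.

The solutions of $D\phi=0$ are now obtained by giving each strand an arbitrary constant value. They form a space of dimension $m$. As the block is square, the solutions of $D^T\chi=0$ also form a space of dimension $m$. The changes in the value of a strand $\ell$ add up to zero around the loop for every $\phi$. This condition reads $\langle\chi_\ell,D\phi\rangle=0$, where for $x$ of level $k$
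\begin{equation}
\label{eq:Chi}
\chi_\ell(x)=\begin{cases}
\sigma_x,&\ell\text{ leaves }x\text{ in position }k,\\
-\sigma_x,&\ell\text{ leaves }x\text{ in position }k+1,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Hence $D^T\chi_\ell=0$.

By Eq.~(\ref{eq:Fact}), the zero-energy LS are precisely the images under $U^{-1}$ of the finite sums of null vectors of loops. Each loop of generation $m$ supplies $2m$ of them, and states from different loops are independent. Their total frequency is
\begin{equation}
\label{eq:f}
\sum_{m\ge1}2m\lambda^{-2m-2}=\frac1{2\lambda^2}=f.
\end{equation}
This is the series conjectured in Ref.~\cite{okt21}, following Ref.~\cite{kog20}. Its first four terms give $30796-21776\sqrt2$. For $m=1$ the two states alternate on the $a$ sites and on the $b$ sites of a ring, and are types A and B of Ref.~\cite{okt21}.

We now show that there are no forbidden sites, using only the states $\psi=U^{-1}\chi_\ell$. For these states $\psi(a)=-\psi(p(a))$ at every $a$ site. The parents of an $a$ site eventually reach a link, so it is enough to treat a link $x_0$. Let $k$ be its level, and take $\ell$ in its loop.

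Follow the parents $x_{i+1}=p(x_i)$ as long as $\kappa_{x_i}=1$. This gives links $x_0,\dots,x_r$ of the same loop, at levels $k,\dots,k+r$. Either $x_r$ has no parent, or it lies in the ring and $\psi$ vanishes at its parent. Thus
\begin{equation}
\psi(x_0)=\sum_{i=0}^r(-1)^i\chi_\ell(x_i).
\end{equation}
All the $x_i$, except possibly the last, are simultaneous $b$ sites. If $r=0$ or $x_r$ is a $b$ site, choose the strand which leaves $x_0$ in position $k$. It contributes only to the term $i=0$. Otherwise $x_r$ is a $c$ site of level $K=k+r$, and its time differs from that of $x_0$ by $3s_{K-1}<s_K$. No other link of level $K$ or $K+1$ occurs in this interval. The strand in position $K+1$ at the time of $x_0$ is then one of the two strands which cross at $x_r$, and it contributes only to the term $i=r$. In both cases $\psi(x_0)=\pm1$. Every site of a generic ABL therefore lies in the support of an LS.

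\section{Density of states near the localized states}
\label{sec:DOS}

We begin with the upper bound in Eq.~(\ref{eq:Main}). Fix an integer $n\ge1$. We will impose slightly more than $f$ linear conditions per site, and show that they force $\|\psi\|\le C\rho^n\|A\psi\|$.

Let $D_n$ and $M_n$ be the restrictions of $D$ and $M$ to the levels below $n$. A loop of generation $m$ retains $r=\min(m,n)$ levels. Equation (\ref{eq:J}) holds for $D_n$ with $J_r=0$. The description by exchanges remains valid if we include a last entry $d_r=-J_{r-1}$.

We cut the loops into segments, at times which are not link times. A loop with $m\le n$ is cut once. A loop with $m>n$ is cut just after each of its links of level $n$. Let $\mu_k$ be the value of $n_b+2n_c$ at level $k$ in a segment. For $m\le n$, Eq.~(\ref{eq:Count}) gives $\mu_k=8\cdot3^{m-1-k}$. For $m>n$ we have $\mu_n\le2$ and $\mu_k\le3\mu_{k+1}+10$, where the constant allows for one extra $c$ site and two extra fans at the ends. In either case a segment has at most $C3^{n-k}$ links of level $k$.

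Define $\hat D$ by using Eq.~(\ref{eq:J}) in each segment with all the $J_k$ reset to zero at its start. This alters only the columns of $D_n$ which belong to sites current at a cut. Each cut therefore contributes a matrix of rank at most $r$ to $D_n-\hat D$. Assign the site $x_+$ to the segment of $x$. Then $\hat D$ is a direct sum over segments. Each block is triangular in the time order, with diagonal entries $\pm1$, and is invertible.

To find a column of $\hat D^{-1}$, take $g=\pm1$ at one link and $g=0$ elsewhere. This link creates one entry $+1$ and one entry $-1$ in the list $(d_0,\dots,d_r)$. Later links only permute the list. The $J_k$ are its partial sums, so all entries of $\hat D^{-1}$ are $0$ or $\pm1$. Form $\hat M$ from $\hat D$ as in Eq.~(\ref{eq:Fact}). Bounding the norm in each segment by the square root of the number of entries, we find for the part of $\hat M^{-1}$ between levels $k$ and $k'$
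\begin{equation}
\label{eq:Inverse}
\|(\hat M^{-1})_{kk'}\|\le C\,3^{\,n-(k+k')/2}.
\end{equation}

Now take $\psi$ supported in the disc of radius $R$, and let $\xi=U\psi$. We require that $\psi$ vanish within unit distance of the rim, that $\psi$ vanish on $\Lambda_n$, and that $(M_n-\hat M)\xi=0$. Only cuts within $O(\lambda^n)$ of the disc matter. For $R\to\infty$, the number of conditions per site is thus at most
\begin{align}
\label{eq:Codim}
\lambda^{-2n}&+\sum_{m\le n}2m\lambda^{-2m-2}+2n\lambda^{-2n}\nonumber\\
&\le f+(2n+1)\lambda^{-2n}.
\end{align}

Under these conditions $A_R\psi=A\psi$, and $\xi$ vanishes on $\Lambda_n$. Hence $\hat M\xi$ agrees with $M\xi$ on the levels below $n$. Equation (\ref{eq:Fact}) gives $(M\xi)(x)=\langle\tilde x,A\psi\rangle$. By the transpose of Eq.~(\ref{eq:Tree}), the part of $M\xi$ on level $k'$ has norm at most $C\rho^{k'/2}\|A\psi\|$. We recover $\xi$ with Eq.~(\ref{eq:Inverse}), and then $\psi$ with Eq.~(\ref{eq:Tree}):
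\begin{align}
\|\psi\|&\le C\,3^n\sum_{k,k'<n}\left(\frac\rho3\right)^{(k+k')/2}\|A\psi\|\nonumber\\
&\le C_0\,\rho^n\|A_R\psi\|.
\end{align}
The constant $C_0$ is independent of $n$ and $R$, because $\rho>3$.

No nonzero combination of eigenvectors of $A_R$ with eigenvalues of modulus below $1/(C_0\rho^n)$ satisfies this inequality. The number of such eigenvalues is therefore at most the number of conditions. An upper bound on the weight of an open interval survives the weak limit, so
\begin{equation}
F(E)\le f+(2n+1)\lambda^{-2n}\quad\text{for }E<\frac1{C_0\rho^n}.
\end{equation}
We choose the largest admissible $n$ and use $\lambda^2=\rho^\alpha$. This proves the upper bound in Eq.~(\ref{eq:Main}) for small $E$.

For the lower bound we put a slow wave on two strands of a long loop. A small value of $\|A\psi\|/\|\psi\|$ would not be sufficient, since such a trial state could be close to an LS. We use instead the quadratic form of $EA_R-A_R^2$. The largest dimension of a subspace on which it is positive definite equals the number of eigenvalues of $A_R$ in $(0,E)$, so the LS do not contribute.

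Take a loop of large generation $m$. By Eq.~(\ref{eq:Count}), it has at least $2\cdot3^{m-1}$ sites of kind $b$ and level $0$. There are fewer than $m^2$ ordered pairs of strands. Hence some pair $(\ell,\ell')$ occupies the positions $0$ and $1$ at
\begin{equation}
q\ge2\cdot3^{m-1}/m^2
\end{equation}
of these sites. Call them $x_1,\dots,x_q$ in cyclic order, and let $a_i=(x_i)_+$. Put
\begin{equation}
u_i=\cos(2\pi i/q),\qquad\theta=2\sin(\pi/q).
\end{equation}
Then $\sum_iu_i=0$ and $\sum_i(u_i-u_{i-1})^2=\theta^2\|u\|^2$.

Between $x_i$ and $x_{i+1}$, give strand $\ell$ the value $u_i$, strand $\ell'$ the value $-u_i$, and all other strands the value zero. The jump at $x_i$ preserves $d_0+d_1$, so it changes only $J_0$. This defines a function $\phi$ with $\phi(a_i)=\epsilon(a_i)u_i$. Its image $D\phi$ equals $\pm(u_i-u_{i-1})$ at $x_i$ and vanishes elsewhere.

Next let $\eta(a_i)=\theta\epsilon(a_i)u_i$, with $\eta=0$ on all other $a$ sites. For a null vector $\phi'$ of $D$, the number $\epsilon(a_i)\phi'(a_i)$ is the value of strand $\ell$ and does not depend on $i$. Thus $\eta$ is orthogonal to the null space of $D$, and $\eta=D^T\chi$ for some $\chi$ on the loop. For $\xi=(\phi,\chi)$, the vector $M\xi=(\eta,D\phi)$ is supported on level $0$. It satisfies $\|M\xi\|^2=2\theta^2\|u\|^2$ and $\langle\xi,M\xi\rangle=2\langle\eta,\phi\rangle=2\theta\|u\|^2$. Therefore
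\begin{equation}
\label{eq:Wave}
\|M\xi\|^2=\theta\langle\xi,M\xi\rangle>0.
\end{equation}

Make the same construction on every loop of generation $m$. Since $M$ does not couple different loops, Eq.~(\ref{eq:Wave}) holds for every nonzero finite combination $\xi$ of these vectors. For $\psi=U^{-1}\xi$, Eqs.~(\ref{eq:Fact}) and (\ref{eq:Zero}) give
\begin{equation}
\|A\psi\|^2<8\|M\xi\|^2=8\theta\langle\psi,A\psi\rangle\le E_m\langle\psi,A\psi\rangle,
\end{equation}
where $E_m=24\pi m^23^{-m}$. Hence $A_R$ has at least one eigenvalue in $(0,E_m)$ for each such loop in the disc, apart from those within $O(\lambda^m)$ of the rim. By Eq.~(\ref{eq:f}), it also has at least $f-o(1)$ zero eigenvalues per site. A lower bound on the weight of a closed interval survives the weak limit, so
\begin{equation}
F(E_m)\ge f+\lambda^{-2m-2}.
\end{equation}
For small $E$, choose the smallest $m$ with $E_m\le E$. Then $3^{-m}\ge E/(C\ln^2E)$, and $\lambda^2=3^\beta$ gives the lower bound in Eq.~(\ref{eq:Main}). Since $F$ is monotone and bounded, both bounds extend to $0<E\le1/2$ after a change of constants.

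\section{Conclusion}
\label{sec:Conclusion}

We reduced the vertex model on the ABL to independent loops, each described by strands which only exchange positions. Constant values on the strands give the LS, and these cover every site of a generic lattice. Slowly varying values give states of arbitrarily small nonzero energy. The resulting bounds, Eq.~(\ref{eq:Main}), show that the zero-energy peak lies in a power-law pseudogap. The absence of forbidden sites and the absence of a gap both distinguish the ABL from the behavior reported for the Penrose lattice.

The bounds have a direct thermodynamic meaning. For spinless fermions at half filling, let $S(u)$ be the entropy of a level with energy $uT$. Integration by parts gives the entropy per site as
\begin{equation}
f\ln2-\int_0^\infty S'(u)\,[F(uT)-f]\,du.
\end{equation}
The function $-S'$ is positive and decays exponentially. At low temperature, the excess over $f\ln2$ therefore lies between constant multiples of $T^{1.61}$ and $T^{4/3}$. It is neither activated, as in an insulator, nor linear, as in a metal.

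Our two exponents do not coincide, and we have not shown that $F(E)-f$ has a single exponent. The value $\beta$ comes from the length of the loops, which grows by a factor of $3$ per generation. The value $\alpha$ comes from the squared norm of the vectors $\tilde x$, which grows by a factor of $2+\sqrt3$ per level. That norm can be lowered by subtracting LS from $\tilde x$, which leaves $A\tilde x$ unchanged. Finding the optimal subtraction is a natural route to the exact exponent.

\end{document}
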